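\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\newcommand{\de}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\LN}{\Lambda_N(M)}
\newcommand{\inte}{\int_0^1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cat}{cat}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A characterization of the Palais--Smale condition]{A characterization of the Palais--Smale condition on Finsler manifolds and applications to stationary spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C22, 53C50, 53C60, 58E05, 58E10}
\keywords{Finsler metrics, Palais--Smale condition, Lipschitz metrics, global hyperbolicity}

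\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for the energy functional of a non-reversible Finsler manifold $M$ to satisfy the Palais--Smale condition on the curves with endpoints in an arbitrary closed submanifold $N$ of $M\times M$. For a strictly convex, locally Lipschitz metric, the condition holds exactly when the symmetrized closed balls are compact and the distance is proper on $N$. For a $C^1$ metric which is merely convex, one must also exclude a class of singular geodesics. We obtain the corresponding result at each energy level. We also show that Lipschitz continuity cannot be replaced by any weaker modulus of continuity, and that convexity cannot be dropped. Finally, a conformally standard stationary spacetime turns out to be globally hyperbolic if and only if the energy of its Fermat metric satisfies the Palais--Smale condition for a single pair of endpoints.
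\end{abstract}

\maketitle

\section{Introduction}

Infinite dimensional critical point theory is one of the main tools for finding geodesics of a Finsler metric. Through Randers metrics, it also yields light rays in stationary spacetimes and trajectories of charged particles; see \cite{CJM,CJM2} and the recent paper \cite{CGM}. These applications rest on the Palais--Smale condition for the energy functional, so it is natural to ask exactly when that condition holds.

We begin by fixing the class of metrics. Throughout, $M$ is a smooth connected manifold of dimension $d\geq1$, without boundary. A \emph{Lipschitz Finsler metric} is a locally Lipschitz function $F\colon TM\to[0,+\infty)$ which vanishes exactly on the zero section, and is convex and positively homogeneous of degree one on each fiber. We write $G=F^2$. The \emph{classical} Finsler metrics are those which are smooth on $TM\setminus0$, with $\partial_{yy}G$ positive definite there.

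\begin{definition}
A vector $y\in T_xM$ is \emph{flat} if $F(x,y+w)=F(x,y-w)=F(x,y)$ for some $w\neq0$. The metric is \emph{strictly convex} if it has no flat vectors. An absolutely continuous curve is \emph{singular} if its velocity is flat on a set of positive measure. A Lipschitz Finsler metric is \emph{admissible} if it is strictly convex or of class $C^1$ on $TM\setminus0$.
\end{definition}

\begin{remark}\label{flat}
The zero vector is not flat. Moreover, $y$ is flat as soon as $G(x,y+w)+G(x,y-w)=2G(x,y)$ for some $w\ne0$. Indeed, equality then holds throughout in
\[
2F(x,y)\leq F(x,y+w)+F(x,y-w)\leq\big(2G(x,y+w)+2G(x,y-w)\big)^{1/2}.
\]
\end{remark}

The length and the energy of a curve $x\colon[0,1]\to M$ are
\[
L(x)=\inte F(x,\dot x)\,\de s,\qquad J(x)=\frac12\inte G(x,\dot x)\,\de s.
\]
The infimum of the lengths of the curves from $p$ to $q$ is denoted by $\dist(p,q)$. It is continuous on $M\times M$ and in general not symmetric. The \emph{symmetrized closed balls} are the sets $\{z:\dist(p,z)+\dist(z,p)\leq R\}$. If they are compact for one center $p$, the triangle inequality shows that they are compact for every center.

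Consider $J$ on the $H^1$ curves with endpoints in a closed submanifold $N\subset M\times M$. For complete Riemannian metrics, the Palais--Smale condition goes back to Palais \cite{Pal} and, for general boundary conditions, to Grove \cite{Gro}. Finsler metrics were treated by Mercuri \cite{Mer} and by Kozma, Krist\'aly and Varga \cite{KKV}. Caponio, Javaloyes and Masiello \cite[Theorem 3.1]{CJM} proved the condition for classical metrics which are forward (resp.\ backward) complete, provided that the first (resp.\ second) projection of $N$ is compact; see also \cite{Lu}. Later Caponio, Javaloyes and S\'anchez observed, for the two-point problem, that completeness can be weakened to compactness of the symmetrized closed balls (see \cite[\S5]{CJS} and \cite{CJM2}). All these results give sufficient conditions, for regular and strongly convex metrics.

In this paper we prove that, for every admissible metric and every $N$, the Palais--Smale condition is \emph{equivalent} to the following three properties together: the symmetrized closed balls are compact, $\dist$ is proper on $N$, and no critical point is singular (Theorem~\ref{main}). The last property is automatic for strictly convex metrics. We also characterize the condition level by level (Theorem~\ref{levels}). We then examine the assumptions. The result fails for every modulus of continuity weaker than the Lipschitz one, and it fails for some Lipschitz Finsler metrics which are not admissible. Moreover, a non-convex $C^1$ integrand always violates the Palais--Smale condition for some pair of endpoints. In the last section we turn to stationary spacetimes. There the first level at which the condition fails is determined by the time at which causal diamonds cease to be compact.

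\section{The energy functional of a Lipschitz Finsler metric}

Let $F$ be a Lipschitz Finsler metric, and let $h$ be a smooth complete Riemannian metric on $M$, with norm $|\cdot|$. Let $N$ be a non-empty smooth submanifold of $M\times M$, without boundary and closed as a subset. The $H^1$ curves $[0,1]\to M$ form a complete Hilbert manifold $\Lambda(M)$, with
\[
\|Z\|^2=\inte\big(|Z|^2+|\nabla^h_{\dot x}Z|^2\big)\de s,\qquad\text{so that}\qquad \max|Z|\leq\sqrt2\,\|Z\|.
\]
The curves with $(x(0),x(1))\in N$ form a closed, hence complete, submanifold $\LN$ (see \cite{Gro} and \cite[\S\S2.3--2.4]{Kli}). The letter $C$ denotes positive constants which may change from line to line.

We use the localization of \cite[Appendix A.1]{AF}, as is done in \cite{CJM}. Given a continuous curve $\gamma$, take a smooth curve $\alpha$ uniformly close to it and a smooth orthonormal frame $E_i$ along $\alpha$. Put $\varphi(s,\xi)=\exp_{\alpha(s)}\big(\sum\xi^iE_i(s)\big)$. For a suitable open ball $U\subset\R^d$, each $\varphi(s,\cdot)$ embeds a neighborhood of $\bar U$, and $\gamma(s)\in\varphi(s,U)$. Then
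\begin{equation}\label{chart}
H^1([0,1],U)\ni\xi\longmapsto\varphi(\cdot,\xi(\cdot))
\end{equation}
parametrizes an open subset of $\Lambda(M)$ which contains all $H^1$ curves uniformly close to $\gamma$. The boundary condition becomes $(\xi(0),\xi(1))\in\tilde N$, for a submanifold $\tilde N$ of $U\times U$. The norm $\|\cdot\|$ is equivalent to the usual $H^1$ norm, uniformly when $\xi$ ranges in a bounded subset of $H^1$.

In this chart $J(\xi)=\inte\Lg(s,\xi,\dot\xi)\,\de s$, where
\[
\Lg(s,\xi,v)=\tfrac12G\big(\varphi(s,\xi),\de\varphi(s,\xi)[(1,v)]\big)
\]
is convex in $v$. The function $G(\varphi,\de\varphi[(\tau,v)])$ is locally Lipschitz and positively homogeneous of degree two in $(\tau,v)$. Together with the positivity of $G$, this gives, for $\xi,\xi'\in\bar U$,
\begin{equation}\label{est}
\begin{gathered}
C^{-1}|v|^2-C\leq\Lg(s,\xi,v)\leq C(1+|v|^2),\\
|\Lg(s,\xi,v)-\Lg(s,\xi',v)|\leq C(1+|v|^2)|\xi-\xi'|,\\
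|\Lg(s,\xi,v)-\Lg(s,\xi,v')|\leq C(1+|v|+|v'|)|v-v'|.
\end{gathered}
\end{equation}
In particular $J$ is locally Lipschitz.

Clarke's directional derivative \cite{Cla} is defined, in any chart of $\LN$, by
\[
J^\circ(x;Z)=\limsup_{x'\to x,\ \tau\downarrow0}\frac{J(x'+\tau Z)-J(x')}{\tau}.
\]
It is independent of the chart, sublinear and continuous in $Z$, and upper semicontinuous in $(x,Z)$. It does not exceed the same quantity computed on $\Lambda(M)$. If $x^\tau$ is a $C^1$ path in $\LN$ starting at $x$ with velocity $Z$, then
\begin{equation}\label{dini}
J^\circ(x;Z)\geq\limsup_{\tau\downarrow0}\frac{J(x^\tau)-J(x)}{\tau}.
\end{equation}
Following Chang \cite{Cha}, we use the lower semicontinuous function
\[
\sigma(x)=\sup\{-J^\circ(x;Z):Z\in T_x\LN,\ \|Z\|\leq1\}
\]
and call $x$ a \emph{critical point} if $\sigma(x)=0$.

\begin{remark}
If $F$ is $C^1$ on $TM\setminus0$, then $G$ is $C^1$ on $TM$ by homogeneity, and \eqref{est} gives
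\begin{equation}\label{growth}
|\partial_\xi\Lg|\leq C(1+|v|^2),\qquad|\partial_v\Lg|\leq C(1+|v|).
\end{equation}
Hence $J$ is $C^1$ and $\sigma=\|\de J\|$. Convexity plays no role in this. For a classical metric, the non-constant critical points are the constant speed geodesics satisfying the orthogonality conditions determined by $N$, see \cite[\S2]{CJM}.
\end{remark}

The following lemma replaces the use of second derivatives of $G$.

\begin{lemma}\label{tools}
Assume that $F$ is $C^1$ on $TM\setminus0$.
\begin{itemize}
\item[(i)] Let $\xi_n\to\xi$ and $v_n-v_n'\to0$ uniformly, with $\{|v_n|^2\}$ equi-integrable. Then
\begin{align*}
\partial_\xi\Lg(s,\xi_n,v_n)-\partial_\xi\Lg(s,\xi,v_n')&\to0\quad\text{in }L^1,\\
\partial_v\Lg(s,\xi_n,v_n)-\partial_v\Lg(s,\xi,v_n')&\to0\quad\text{in }L^2.
\end{align*}
\item[(ii)] Fix $s$ and $\xi_0\in U$. Let $\nu$ be a compactly supported probability measure on $\R^d$, with barycenter $v_0$, such that $\int\Lg(s,\xi_0,v)\,\de\nu=\Lg(s,\xi_0,v_0)$. Then
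\[
\int\partial_\xi\Lg(s,\xi_0,v)\,\de\nu=\partial_\xi\Lg(s,\xi_0,v_0),\qquad
\int\partial_v\Lg(s,\xi_0,v)\,\de\nu=\partial_v\Lg(s,\xi_0,v_0).
\]
\end{itemize}
\end{lemma}

\begin{proof}
In (i), the differences tend to zero in measure, by uniform continuity on compact sets. The claim then follows from \eqref{growth} and Vitali's theorem. For (ii), Jensen's inequality shows that the $C^1$ function
\[
(\xi,z)\longmapsto\int\Lg(s,\xi,v+z)\,\de\nu(v)-\Lg(s,\xi,v_0+z)
\]
is non-negative. It vanishes at $(\xi_0,0)$, so its differential vanishes there.
\end{proof}

We next introduce the least length and the least energy needed to escape to infinity:
\begin{equation}\label{threshold}
\ell_\infty=\sup_{K\text{ compact}}\inf\big\{L(x):x\in\LN,\ x([0,1])\not\subset K\big\},\qquad c_\infty=\tfrac12\ell_\infty^2,
\end{equation}
where $\inf\emptyset=+\infty$. These numbers do not depend on $h$. We have $L^2\leq2J$, with equality after reparametrization with constant speed. Thus $c_\infty$ is also obtained by replacing $L$ with $J$ in the first formula.

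\begin{lemma}\label{geom}
We have $c_\infty=+\infty$ if and only if the symmetrized closed balls are compact and $\dist\colon N\to[0,+\infty)$ is proper.
\end{lemma}

\begin{proof}
The equality $c_\infty=+\infty$ means that, for each $R$, the curves in $\LN$ of length at most $R$ lie in one compact set $K_R$.

Suppose that this holds. The closed set $N_R=N\cap\{\dist\leq R\}$ lies in $K_{R+1}\times K_{R+1}$, so it is compact. Fix $(p,q)\in N$. If $\dist(p,z)+\dist(z,p)\leq R$, then $z$ lies on a curve from $p$ to $q$ of length at most $R+\dist(p,q)+1$. Hence the symmetrized closed balls are compact.

Conversely, fix $p\in M$ and let $x\in\LN$ have length at most $R$. Its pair of endpoints belongs to the compact set $N_R$, so $\dist(p,x(0))+\dist(x(1),p)\leq C$, with $C$ independent of $x$. Therefore $\dist(p,x(s))+\dist(x(s),p)\leq C+R$ for every $s$.
\end{proof}

\section{On necessary and sufficient conditions for Palais--Smale compactness}

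A \emph{Palais--Smale sequence at level $c\in\R$} is a sequence in $\LN$ with $J(x_n)\to c$ and $\sigma(x_n)\to0$. We say that $(PS)_c$ holds if every such sequence has a convergent subsequence. The Palais--Smale condition means that $(PS)_c$ holds for all $c$.

\begin{theorem}\label{main}
Let $F$ be admissible and let $N$ be any non-empty closed submanifold of $M\times M$. Then $J$ satisfies the Palais--Smale condition on $\LN$ if and only if
\begin{itemize}
\item[(a)] the symmetrized closed balls are compact,
\item[(b)] $\dist\colon N\to[0,+\infty)$ is proper, and
\item[(c)] no critical point of $J$ on $\LN$ is singular.
\end{itemize}
In particular, the condition does not depend on the complete metric $h$. For a strictly convex Lipschitz Finsler metric it is equivalent to {\rm(a)} and {\rm(b)}.
\end{theorem}

By Lemma~\ref{geom}, this follows from parts (1) and (2) of a more precise statement.

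\begin{theorem}\label{levels}
Let $F$ and $N$ be as in Theorem~\ref{main}.
\begin{itemize}
\item[(1)] If $c<c_\infty$, then $(PS)_c$ holds if and only if there is no singular critical point at level $c$.
\item[(2)] If $c_\infty<+\infty$, then $(PS)_{c_\infty}$ fails.
\item[(3)] There is a complete metric $h'$, conformal to $h$, with respect to which $(PS)_c$ fails for every real $c\geq c_\infty$.
\end{itemize}
Thus $(PS)_c$ holds for all complete auxiliary metrics if and only if $c<c_\infty$ and there is no singular critical point at level $c$.
\end{theorem}

We divide the proof into four propositions. The first uses the principle that weak convergence to extreme points is strong, for which see Visintin \cite{Vis}.

\begin{proposition}\label{weak}
Let $F$ be admissible, and let $\{x_n\}$ be a Palais--Smale sequence at level $c$ whose supports lie in a compact set. Then a subsequence converges uniformly to a critical point $\gamma$ with $J(\gamma)=c$. If $\gamma$ is not singular, the subsequence converges in $\LN$.
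\end{proposition}

\begin{proof}
On a compact set $F$ is comparable with $|\cdot|$, so $\inte|\dot x_n|^2\de s$ is bounded. By the Ascoli--Arzel\`a theorem a subsequence converges uniformly to a curve $\gamma$. In a chart \eqref{chart} around $\gamma$, the curves $x_n$ correspond to curves $\xi_n$ which converge to some $\xi$, uniformly and weakly in $H^1$. As $N$ is closed, $\gamma\in\LN$.

We first show that $c\leq J(\xi)$. For $\eta\in H^1$, $\xi'$ close to $\xi_n$ and small $\tau>0$, convexity and \eqref{est} give
\begin{multline*}
\tau^{-1}\big(\Lg(s,\xi'+\tau\eta,\dot\xi'+\tau\dot\eta)-\Lg(s,\xi',\dot\xi')\big)\\
\leq C|\eta|\big(1+|\dot\xi'+\tau\dot\eta|^2\big)+\Lg(s,\xi',\dot\xi'+\dot\eta)-\Lg(s,\xi',\dot\xi').
\end{multline*}
Integrating, and letting $\xi'\to\xi_n$ and $\tau\downarrow0$, we obtain
\begin{equation}\label{conv}
J^\circ(\xi_n;\eta)\leq C\max|\eta|+\inte\Lg(s,\xi_n,\dot\xi_n+\dot\eta)\,\de s-J(\xi_n),
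\end{equation}
with $C$ independent of $n$. Take $\eta_n=\xi-\xi_n+\zeta_n$, where the affine function $\zeta_n$ is chosen so that $\eta_n$ vanishes at $0$ and $1$. The $\eta_n$ are tangent to $\LN$ and bounded in $H^1$, so $J^\circ(\xi_n;\eta_n)\geq-C\sigma(x_n)$. Since $\eta_n\to0$ and $\dot\zeta_n\to0$ uniformly, the right-hand side of \eqref{conv} with $\eta=\eta_n$ tends to $J(\xi)-c$. Hence $c\leq J(\xi)$.

Now let $P(s)$ be a measurable choice of subgradient of $\Lg(s,\xi(s),\cdot)$ at $\dot\xi(s)$. By \eqref{est}, $|P|\leq C(1+|\dot\xi|)$, so $P\in L^2$. Put
\[
D(s,v)=\Lg(s,\xi,v)-\Lg(s,\xi,\dot\xi)-P\cdot(v-\dot\xi)\geq0.
\]
Weak convergence and \eqref{est} give $\inte D(s,\dot\xi_n)\,\de s\to c-J(\xi)\leq0$. Therefore $J(\xi)=c$ and $D(s,\dot\xi_n)\to0$ in $L^1$. From \eqref{est} and Young's inequality we also have
\begin{equation}\label{coer}
|v|^2\leq C\big(D(s,v)+1+|\dot\xi(s)|^2\big).
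\end{equation}
It follows that $\{|\dot\xi_n|^2\}$ is equi-integrable.

We apply the fundamental theorem on Young measures \cite[Theorem 6.2]{Ped}. After passing to a subsequence, there are probability measures $\nu_s$ on $\R^d$ such that
\begin{equation}\label{young}
f(s,\dot\xi_n)\rightharpoonup\int f(s,v)\,\de\nu_s(v)\quad\text{in }L^1
\end{equation}
for every Carath\'eodory function $f$ for which the left-hand side is equi-integrable. Take $f=v$ and $f=D$. For almost every $s$, we find that $\nu_s$ has barycenter $\dot\xi(s)$ and is carried by the set $S_s=\{D(s,\cdot)=0\}$. This set is convex, it is compact by \eqref{coer}, and $\Lg(s,\xi(s),\cdot)$ is affine on it.

If $\dot\gamma(s)$ is not flat, Remark~\ref{flat} shows that $\dot\xi(s)$ is an extreme point of $S_s$. Then $\nu_s$ is the Dirac mass at $\dot\xi(s)$. So, if $\gamma$ is not singular, \eqref{young} with $f=|v-\dot\xi|^2$ gives $\xi_n\to\xi$ in $H^1$. In this case $\gamma$ is critical, by the lower semicontinuity of $\sigma$.

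It remains to prove that $\gamma$ is critical when it is singular. Then $F$ is not strictly convex, so it is $C^1$. Let $\eta$ be tangent to $\LN$ at $\xi$. The tangent spaces of $\tilde N$ vary continuously, so $\eta$ becomes tangent at $\xi_n$ after we add affine functions tending to zero. The differentials $\de J(\xi_n)$ are bounded on $H^1$ by \eqref{growth}, and hence $\de J(\xi_n)[\eta]\to0$. On the other hand, Lemma~\ref{tools}(i) and \eqref{young} give
\[
\de J(\xi_n)[\eta]\to\inte\!\int\big(\partial_\xi\Lg(s,\xi,v)\cdot\eta+\partial_v\Lg(s,\xi,v)\cdot\dot\eta\big)\de\nu_s(v)\,\de s.
\]
By Lemma~\ref{tools}(ii), this limit equals $\de J(\xi)[\eta]$.
\end{proof}

\begin{proposition}\label{osc}
Let $F$ be $C^1$ on $TM\setminus0$, and let $\gamma$ be a singular critical point. Then $(PS)_{J(\gamma)}$ fails.
\end{proposition}

\begin{proof}
Represent $\gamma$ by $\xi$ in a chart \eqref{chart}. Choose measurably a vector $w(s)$ of largest norm in the compact set
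\[
\{w:|w|\leq1,\ \Lg(s,\xi,\dot\xi+w)=\Lg(s,\xi,\dot\xi-w)=\Lg(s,\xi,\dot\xi)\}.
\]
By convexity this set is star-shaped about $0$, and $w(s)\neq0$ whenever $\dot\gamma(s)$ is flat. Thus $\|w\|_{L^2}>0$.

Let $R_n(s)$ be the sign of $\sin(2\pi ns)$. For each $b\in L^1$, the primitives $\int_0^sR_nb$ tend to zero uniformly. Define
\[
\xi_n(s)=\xi(s)+\int_0^sR_nw-s\inte R_nw.
\]
These curves have the same endpoints as $\xi$. Moreover $\xi_n\to\xi$ and $\dot\xi_n-(\dot\xi+R_nw)\to0$ uniformly. Hence $J(\xi_n)\to J(\xi)$, while $\|\dot\xi_n-\dot\xi\|_{L^2}\to\|w\|_{L^2}$. So no subsequence converges in $H^1$.

The affine function supporting $\Lg(s,\xi,\cdot)$ at $\dot\xi$ also supports it at $\dot\xi\pm w$. Therefore
\[
\partial_v\Lg(s,\xi,\dot\xi+R_nw)=\partial_v\Lg(s,\xi,\dot\xi).
\]
Lemma~\ref{tools}(ii), applied to the average of the Dirac masses at $\dot\xi\pm w$, gives
\[
\partial_\xi\Lg(s,\xi,\dot\xi+R_nw)=\partial_\xi\Lg(s,\xi,\dot\xi)+R_nb,
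\]
where $2b=\partial_\xi\Lg(s,\xi,\dot\xi+w)-\partial_\xi\Lg(s,\xi,\dot\xi-w)\in L^1$. By Lemma~\ref{tools}(i),
\[
\de J(\xi_n)[\eta]=\de J(\xi)[\eta]+\inte R_nb\cdot\eta\,\de s+o(1)\|\eta\|_{H^1}.
\]
An integration by parts shows that the integral is also $o(1)\|\eta\|_{H^1}$. In the chart, the tangent spaces to $\LN$ at $\xi_n$ and at $\xi$ coincide. As $\xi$ is critical, $\sigma(\xi_n)\to0$.
\end{proof}

The next proof adapts the argument by which \v{C}aklovi\'c, Li and Willem \cite{CLW} derive coercivity from the Palais--Smale condition. Fix $o\in M$ and put $\rho(x)=\max_s\dist_h(o,x(s))$.

\begin{proposition}\label{escape}
Let $F$ be any Lipschitz Finsler metric with $c_\infty<+\infty$. There are $x_n\in\LN$ and $\eps_n\to0$ such that $\rho(x_n)>n$, $J(x_n)\to c_\infty$, and
\begin{equation}\label{slope}
\liminf_{\tau\downarrow0}\frac{J(x^\tau)-J(x_n)}{\tau}\geq-\eps_n\|W\|
\end{equation}
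for every $C^1$ path $x^\tau$ in $\LN$ starting at $x_n$ with velocity $W$. In particular $(PS)_{c_\infty}$ fails.
\end{proposition}

\begin{proof}
The closed $h$-balls are compact and exhaust $M$, so $m_n=\inf\{J(x):\rho(x)\geq n\}$ increases to $c_\infty$. Choose $y_n$ with $\rho(y_n)\geq n+2$ and $J(y_n)\leq c_\infty+1/n$. Put $\eps_n=c_\infty+1/n-m_n$.

Let $\mathsf d$ be the Riemannian distance on the component of $\LN$ containing $y_n$. The function $\rho$ is $\sqrt2$-Lipschitz for $\mathsf d$. The subset $X_n$ of this component where $\rho\geq n$ is complete, and $J(y_n)\leq\inf_{X_n}J+\eps_n$. Ekeland's principle \cite{Eke} gives $x_n\in X_n$ with $J(x_n)\leq J(y_n)$, $\mathsf d(x_n,y_n)\leq1$ and
\[
J(x)\geq J(x_n)-\eps_n\mathsf d(x,x_n)\qquad\text{for all }x\in X_n.
\]
Since $\rho(x_n)\geq n+2-\sqrt2>n$, the curve $x_n$ is an interior point of $X_n$, and \eqref{slope} follows. Also $m_n\leq J(x_n)\leq c_\infty+1/n$. By \eqref{dini} we have $\sigma(x_n)\leq\eps_n$, and no subsequence converges because $\rho(x_n)\to\infty$.
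\end{proof}

\begin{proposition}\label{above}
Let $F$ be any Lipschitz Finsler metric with $c_\infty<+\infty$. There is a smooth function $u\colon M\to(0,1]$ such that, for the complete metric $h'=u^{-2}h$, the condition $(PS)_c$ fails for all $c\geq c_\infty$.
\end{proposition}

\begin{proof}
We add energy to the curves $x_n$ of Proposition~\ref{escape} far from $o$, and then choose $h'$ large there. Let $\{e_n\}\subset[0,+\infty)$ have every non-negative number as a cluster point.

Take a compact interval $I_n\subset(0,1)$ on which $\dist_h(o,x_n)>n$. In its interior take a compact interval $I_n'$ which $x_n$ maps into a coordinate ball contained in $\{\dist_h(o,\cdot)>n\}$. The $H^1$ curves from $I_n'$ to this ball with the same endpoints as $x_n|_{I'_n}$ form a convex set, on which the energy is continuous and unbounded. We can therefore modify $x_n$ on $I_n'$ and get $z_n\in\LN$ with
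\[
J(z_n)=J(x_n)+e_n,\qquad\dist_h(o,z_n)>n\ \text{ on }I_n.
\]
No subsequence of $\{z_n\}$ converges.

Let $\chi_n$ be a smooth function with values in $[0,1]$, supported in $I_n$ and equal to $1$ on $I_n'$. Choose $A_n\geq1+\max|\dot\chi_n|$ such that $J^\circ(z_n;Z)\leq A_n\|Z\|$ for all $Z\in T_{z_n}\LN$. Given $Z$, the field $W=(1-\chi_n)Z$ vanishes on $I_n'$. It is thus also a tangent vector at $x_n$, with the same norm.

There is a $C^1$ path $x^\tau$ in $\LN$, starting at $x_n$ with velocity $W$, whose curves all agree with $x_n$ on $I_n'$. To construct it, move linearly in a chart \eqref{chart}, and restore the boundary condition by a correction of size $O(\tau^2)$ supported near $s=0$ and $s=1$. Replacing $x^\tau$ with $z_n$ on $I_n'$ adds exactly $e_n$ to its energy. So \eqref{dini} and \eqref{slope} give $J^\circ(z_n;W)\geq-\eps_n\|W\|$. By sublinearity,
\begin{equation}\label{split}
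J^\circ(z_n;Z)\geq-\eps_n\big(\|Z\|+\|\chi_nZ\|\big)-A_n\|\chi_nZ\|.
\end{equation}

The compact sets $z_n(I_n)$ form a locally finite family. Hence there is a continuous $\kappa\colon M\to(0,1]$ with $\kappa\leq1/(nA_n^2)$ on $z_n(I_n)$. Summing a locally finite, compactly supported partition of unity with sufficiently small positive coefficients, we obtain a smooth function $u$ such that
\[
0<u\leq\kappa,\qquad|\de u(x)|\,|y|\leq\kappa(x)F(x,y)\quad\text{on }TM.
\]
Let primes refer to $h'=u^{-2}h$. By the formula for the Levi-Civita connection of a conformal metric, along $z_n$ we have $|Z|\leq\kappa|Z|'$ and
\[
|\nabla^hZ|\leq u|\nabla^{h'}Z|'+3|\de u|\,|\dot z_n|\,|Z|'\leq\kappa\big(|\nabla^{h'}Z|'+3F(z_n,\dot z_n)|Z|'\big).
\]
Given $c\geq c_\infty$, take a subsequence with $e_n\to c-c_\infty$, so that $J(z_n)\to c$. Since $\max|Z|'\leq\sqrt2\|Z\|'$, along this subsequence
\[
\|Z\|\leq C\|Z\|',\qquad\|\chi_nZ\|\leq\frac{C}{nA_n}\|Z\|'.
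\]
Now \eqref{split} gives $\sigma'(z_n)\leq C(\eps_n+1/n)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{levels}]
If $c<c_\infty$, the supports of a Palais--Smale sequence at level $c$ lie in a compact set, by the definition of $c_\infty$. Singular curves can exist only if the admissible metric is $C^1$. So (1) follows from Propositions~\ref{weak} and~\ref{osc}. Parts (2) and (3) are Propositions~\ref{escape} and~\ref{above}.
\end{proof}

\begin{remark}
Let us read Theorem~\ref{main} in some particular cases, with $F$ strictly convex.
\begin{itemize}
\item[(i)] The assumptions of \cite[Theorem 3.1]{CJM} imply (a) and (b), by the Finslerian Hopf--Rinow theorem.
\item[(ii)] If $N$ is compact, (b) is automatic. The sufficient condition of \cite{CJS} is therefore also necessary, and the Palais--Smale condition for one pair of points implies it for all compact $N$.
\item[(iii)] If $N$ is the diagonal, the condition holds exactly when $M$ is compact.
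\item[(iv)] Both projections of $N$ may be non-compact. In the Euclidean plane, the condition holds for the curves from the line $x_2=0$ to the parabola $x_2=1+x_1^2$. It fails for the curves between two parallel lines.
\end{itemize}
\end{remark}

\begin{remark}
Above $c_\infty$ the condition $(PS)_c$ does depend on $h$. Let $M=\R$, let $F$ and $h$ be Euclidean, and let $N$ be the diagonal. Then $c_\infty=0$. However $\de J(x)[x-x(0)]=2J(x)$, so $\sigma\geq C^{-1}\sqrt J$ and there are no Palais--Smale sequences at positive levels. The completeness of $h$ is also essential. On an open Euclidean disc, with $h$ Euclidean, the condition holds for fixed endpoints although (a) fails.
\end{remark}

Proposition~\ref{weak} produces critical points even when (c) fails. This gives an extension of the multiplicity result in \cite[\S3]{CJM}. We denote the Lusternik--Schnirelman category by $\cat$.

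\begin{proposition}
Let $F$ be admissible and assume {\rm(a)} and {\rm(b)}. If $\cat\LN=\infty$, then $J$ has critical points of arbitrarily large energy. This applies whenever $M$ is not contractible and both projections $N\to M$ are null-homotopic.
\end{proposition}

\begin{proof}
Suppose that there is no critical value in $[b,+\infty)$. By Lemma~\ref{geom} and Proposition~\ref{weak}, $\sigma$ is bounded away from zero on each set $\{b\leq J\leq b'\}$. Thus $\sigma>\mu\circ J$ on $\{J\geq b\}$, for some positive continuous function $\mu$. As $J^\circ$ is upper semicontinuous and sublinear, a partition of unity gives a smooth vector field $X$ on $\LN$ with $\|X\|\leq1$, and with $J^\circ(x;X(x))\leq-\mu(J(x))$ on a neighborhood of $\{J\geq b\}$. Its flow is complete. Stopped at level $b$, it deforms $\LN$ onto $\{J\leq b\}$.

By Lemma~\ref{geom} and the Ascoli--Arzel\`a theorem, this sublevel is relatively compact in the Banach manifold $C^0_N(M)$ of continuous curves with endpoints in $N$. It is therefore covered by finitely many contractible open subsets of $C^0_N(M)$. The inclusion $\LN\to C^0_N(M)$ is a homotopy equivalence \cite[Theorem 1.3]{Gro}, so $\cat\LN<\infty$.

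If both projections are null-homotopic, then $\LN$ is homotopy equivalent to $N\times\Omega(M)$, where $\Omega(M)$ is the based loop space. Finally, $\cat\Omega(M)=\infty$ for non-contractible $M$ by \cite{FH}.
\end{proof}

\section{On the sharpness of the assumptions}

\subsection{Lipschitz regularity}
Below Lipschitz regularity, compactness fails even for smooth geodesics of a Riemannian metric. Hence it fails for any notion of slope which equals $\|\de J\|$ where $J$ is smooth.

\begin{proposition}
Let $\omega\colon[0,+\infty)\to[0,+\infty)$ be non-decreasing, with $\omega(t)/t\to+\infty$ as $t\downarrow0$. There is a continuous metric $F(x,y)=\lambda(|x|)|y|$ on $\R^2$, smooth for $x\ne0$, with
\[
\tfrac23\leq\lambda\leq\tfrac43,\qquad|\lambda(r)-\lambda(r')|\leq\omega(|r-r'|),
\]
and with the following property. Some sequence of geodesic loops based at $p=(1,0)$ avoids the origin, has bounded energy, and has no subsequence converging in $H^1$.
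\end{proposition}

\begin{proof}
Take a smooth function $b$ supported in $(-1,1)$, with $|b|\leq1$, $|b'|\leq1$, $b(0)=0$, and $b'(t)=-1$ exactly when $t=0$. Put $r_n=4^{-n}$ for $n\geq1$. Choose $0<\delta_n\leq r_n^2$ such that $\omega(t)\geq3\cdot2^nt/r_n$ for $0<t\leq\delta_n$. Define $\lambda(0)=1$ and
\[
\lambda(r)=1+\sum_{n\geq1}\frac{\delta_n}{r}\,b\Big(\frac{r-r_n}{\delta_n}\Big).
\]
The $n$th term is supported in $[3r_n/4,5r_n/4]$, is bounded by $4\delta_n/(3r_n)$, and has Lipschitz constant at most $2/r_n$. Its oscillation on an interval of length $t$ is thus at most $3\min\{t,\delta_n\}/r_n\leq2^{-n}\omega(t)$. The supports are disjoint, and the stated properties of $\lambda$ follow.

The function $\psi(r)=r\lambda(r)$ is strictly increasing, and $\psi'$ vanishes only at the points $r_n$. Let $a\in(r_n,2r_n]$ and $k=\psi(a)$. By Clairaut's relation, the geodesic tangent to the circle $|x|=a$ reaches the unit circle in both directions. The angle swept by this arc and its length are
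\[
\Theta(a)=2\int_a^1\frac{k\,\de r}{r\sqrt{\psi^2-k^2}},\qquad
\ell(a)=k\Theta(a)+2\int_a^1\frac{\sqrt{\psi^2-k^2}}{r}\,\de r.
\]
The function $\Theta$ is continuous on $(r_n,2r_n]$, where $\psi'>0$. Since $\psi(r)-\psi(r_n)=O((r-r_n)^2)$, Fatou's lemma gives $\Theta(a)\to+\infty$ as $a\downarrow r_n$.

For $a=2r_n$ we have $\psi(r)=r$ on $[a,3a/2]$, and $\psi(r)\geq\max\{3a/2,2r/3\}$ for larger $r$. Hence $\psi^2-a^2\geq C^{-1}(r^2-a^2)$ for $r\geq a$, and $\Theta(2r_n)$ is bounded independently of $n$.

For large $n$ there is therefore $a_n\in(r_n,2r_n)$ with $\Theta(a_n)=2\pi4^n$. After a rotation, the corresponding arc is a loop $x_n$ at $p$, which we parametrize on $[0,1]$ with constant speed. As $r_n<\psi(a_n)<2r_n$, its length lies between $2\pi$ and $4\pi+3$.

Fix $\eps>0$. The angle swept outside the disc $|x|\leq\eps$ tends to zero. So the length inside the disc is at least $r_n(2\pi4^n-o(1))$, and for large $n$ the curve $x_n$ spends time at least $1/3$ there. Any uniform limit $x$ of a subsequence thus equals the origin on a set of measure at least $1/3$. On that set $\dot x=0$ almost everywhere, whereas $|\dot x_n|\geq1$ everywhere. Hence the convergence is not strong in $H^1$.
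\end{proof}

\subsection{Flat vectors}
Let $|\cdot|_*$ be the norm on $\R^2$ whose unit ball consists of the points at Euclidean distance at most $1$ from $\{0\}\times[-1,1]$. It is $C^1$ away from the origin, and $|y|_*=|y_1|$ for $|y_2|\leq|y_1|$. Its flat vectors are those with $|y_2|<|y_1|$.

\begin{remark}
Condition (c) cannot be decided from the shape of the tangent norms. For $F=|y|_*$ on $\R^2$, the segment from $(0,0)$ to $(1,0)$ is a singular critical point, so the Palais--Smale condition fails for these endpoints.

Now take $F=|y|_*/x_2$ on the upper half-plane. It is comparable with the hyperbolic metric, so (a) holds. Along a critical point $\gamma$, the function $P=\frac12\partial_{y_2}G(\gamma,\dot\gamma)$ is absolutely continuous and $\dot P=-|\dot\gamma|_*^2/\gamma_2^3$. On the set where $\dot\gamma$ is flat we have $P=0$, hence $\dot P=0$ and $\dot\gamma=0$ almost everywhere. This set is therefore null. So the Palais--Smale condition holds for every compact $N$, although $F$ is strictly convex at no point.
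\end{remark}

The criterion of Theorem~\ref{main} does not extend to all Lipschitz Finsler metrics. Conditions (a) and (b) remain necessary, by Lemma~\ref{geom} and Proposition~\ref{escape}, but sufficiency is lost.

\begin{proposition}
There are a Lipschitz Finsler metric on $\R^2$ and a pair of endpoints for which {\rm(a)}, {\rm(b)} and {\rm(c)} hold and the Palais--Smale condition fails.
\end{proposition}

\begin{proof}
Take $h$ Euclidean, the endpoints $(0,0)$ and $(1,0)$, and
\[
G(x,y)=a(x_2)|y|_*^2+\min\{|x_2|,1\}|y|^2,\qquad a(t)=e^{2\sin t}.
\]
Then $F=\sqrt G$ is comparable with the Euclidean metric, so (a) and (b) hold.

Let $\gamma$ be critical and put $P=\frac12\partial_{y_2}G(\gamma,\dot\gamma)$. For each test function $\eta$,
\[
0\leq J^\circ(\gamma;(0,\eta))\leq\inte\Big(P\dot\eta+\tfrac12a'(\gamma_2)|\dot\gamma|_*^2\,\eta+\tfrac12|\dot\gamma|^2|\eta|\Big)\de s.
\]
Thus $P$ has an absolutely continuous representative, with
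$\big|\dot P-\frac12a'(\gamma_2)|\dot\gamma|_*^2\big|\leq\frac12|\dot\gamma|^2$.
Almost everywhere on $\{\gamma_2=0\}$ we have $\dot\gamma_2=0$, hence $P=0$ and $\dot P=0$. Since $a'(0)=2$, the inequality then forces $\dot\gamma=0$. There are no flat vectors off the axis $x_2=0$, so (c) holds.

Consider the curves $z_n(s)=\big(s,-\min_{j\in\mathbb Z}|s-j/n|\big)$. For almost every $s$ they lie strictly below the axis and have velocity $(1,\pm1)$. By dominated convergence, $J$ has at $z_n$ the directional derivatives
\[
\tfrac12\inte\big(\partial_xG(z_n,\dot z_n)\cdot Z+\partial_yG(z_n,\dot z_n)\cdot\dot Z\big)\de s,\qquad Z\in H^1_0.
\]
Here $\partial_xG=(0,a'-2)\to0$ and $\partial_yG\to(2,0)$ uniformly. By \eqref{dini}, $\sigma(z_n)\to0$, and $J(z_n)\to1/2$. The curves converge uniformly to $(s,0)$, but $|\dot z_n-(1,0)|=1$. So no subsequence converges in $H^1$.
\end{proof}

\subsection{Convexity}
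Although strict convexity is not necessary, convexity itself is forced by the Palais--Smale condition. The first step below is in the spirit of the fixed point proofs, due to Klee and Vlasov, of the convexity of Chebyshev sets.

\begin{proposition}
Let $F\colon TM\to[0,+\infty)$ be positively homogeneous of degree one, and positive and $C^1$ on $TM\setminus0$. If $F(x_0,\cdot)$ is not convex, then there is $q\in M$ such that the Palais--Smale condition fails on the curves from $x_0$ to $q$.
\end{proposition}

\begin{proof}
We work in coordinates near $x_0$ and write $\Lg=G/2$. For $P\in\R^d$, let $K(P)$ be the set of global minimum points of $\Lg(x_0,y)-P\cdot y$. These sets are non-empty and compact, and $K$ has closed graph. As $\Lg(x_0,\cdot)$ is not convex, it has no supporting affine function at some point $y_0$. In other words, $y_0$ belongs to no $K(P)$.

If $y\in K(P)$, then $P=\partial_y\Lg(x_0,y)$ and $P\cdot y=2\Lg(x_0,y)$. By homogeneity, $|y|\leq C|P|$ and $P\cdot y\geq C^{-1}|P|^2$. For a small fixed $\eps>0$ it follows that $|P-\eps y|\leq\theta|P|$, with a constant $\theta<1$. So the set-valued map $P\mapsto P+\eps y_0-\eps K(P)$ sends a large closed ball into itself, and it has no fixed point.

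By the Eilenberg--Montgomery theorem \cite{EM}, a set-valued map of a closed ball into itself with closed graph and rationally acyclic values has a fixed point. Hence some $K_0=K(P_0)$ carries a non-zero class in reduced rational \v{C}ech cohomology.

Put $f_{x,P}(y)=\Lg(x,y)-P\cdot y-m$, where $m$ is chosen so that $f=f_{x_0,P_0}$ has minimum zero. By the continuity of \v{C}ech cohomology, the class extends to $\{f\leq4a\}$ for some $a>0$. Thus no set between $K_0$ and $\{f\leq4a\}$ is contractible.

Let $(x,P)$ range in a small compact neighborhood $V$ of $(x_0,P_0)$. A fixed closed ball $B\supset K_0$ contains the set $\{f_{x,P}\leq3a\}$ and all critical points of $f_{x,P}$. After shrinking $V$, we have $|f_{x,P}-f|<a/2$ on $B$. Hence
\[
K_0\subset\{f_{x,P}\leq3a\}\subset\{f\leq4a\},
\]
and the middle set is not a deformation retract of $\R^d$. The proper $C^1$ function $f_{x,P}$ therefore has a critical point $y^+(x,P)$ at a level at least $3a$. Let $y^-(x,P)$ be a global minimum point. Then
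\[
\partial_y\Lg(x,y^\pm)=P,\qquad y^+\in B\cap\{f\geq2a\},\qquad y^-\in B\cap\{f\leq a\}.
\]
The last two sets are at a distance $\delta>0$ from each other.

Starting from $(x^0,P^0)=(x_0,P_0)$, define for $0\leq k<n$
\[
x^{k+1}=x^k+\tfrac Tn\,y^k,\qquad P^{k+1}=P^k+\tfrac Tn\,\partial_x\Lg(x^k,y^k),
\]
where $y^k=y^+(x^k,P^k)$ for even $k$ and $y^k=y^-(x^k,P^k)$ for odd $k$. For a small $T>0$, independent of $n$, these points stay in $V$. Their piecewise affine interpolations $x_n,P_n$ on $[0,T]$ satisfy
\[
\partial_y\Lg(x_n,\dot x_n)-P_n\to0,\qquad\partial_x\Lg(x_n,\dot x_n)-\dot P_n\to0
\]
in $L^\infty$. Along a subsequence $x_n(T)\to q$. Adding $(q-x_n(T))s/T$ to $x_n$ preserves both limits and makes all curves end at $q$.

Since $\int_0^T(\dot P_n\cdot\eta+P_n\cdot\dot\eta)\,\de s=0$ for $\eta\in H^1_0$, after rescaling the parameter to $[0,1]$ we have $\|\de J(x_n)\|\to0$, with $J(x_n)$ bounded. On the other hand, $|\dot x_n(s+T/n)-\dot x_n(s)|\geq\delta$ almost everywhere on $[0,T-T/n]$. Translations act equicontinuously on compact subsets of $L^2$, so no subsequence converges in $H^1$.
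\end{proof}

\section{The Fermat metric and global hyperbolicity}

Consider a conformally standard stationary spacetime. This is a product $M\times\R$, time oriented by $\partial_t$, with a metric conformal to
\[
g[(y,\tau),(y,\tau)]=g_0[y,y]+2g_0[\delta,y]\tau-\beta\tau^2.
\]
Here $g_0$ is a Riemannian metric, $\delta$ a vector field and $\beta$ a positive function on $M$. We only require them to be locally Lipschitz. With $\tilde g_0=g_0/\beta$, the \emph{Fermat metric} of \cite{CJM} is
\[
F(x,y)=\tilde g_0[\delta,y]+\sqrt{\tilde g_0[\delta,y]^2+\tilde g_0[y,y]}.
\]
Its unit balls are ellipsoids, so it is a strictly convex Lipschitz Finsler metric. A non-zero vector $(y,\tau)$ is causal and future-pointing exactly when $\tau\geq F(x,y)$.

Causal curves are taken to be locally Lipschitz. Since $t$ is a temporal function, the causality requirement in the definition of global hyperbolicity is automatic (see \cite{Sam} for non-smooth metrics). By invariance under time translations, global hyperbolicity then amounts to the compactness of all the causal diamonds
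\[
\mathcal D_T(p,q)=J^+(p,0)\cap J^-(q,T).
\]

For smooth data, \cite[\S4]{CJM} shows that forward or backward completeness of $F$ implies global hyperbolicity, and \cite[Theorem 4.3]{CJS} shows that global hyperbolicity is equivalent to (a). Its relations with coercivity properties of other action functionals are studied in \cite{CFS} and \cite[Theorem 4.27]{Min}. Our results give a characterization by the Palais--Smale condition itself, in a quantitative form.

\begin{theorem}
Let $p,q\in M$, let $J$ be the energy of the Fermat metric on the curves from $p$ to $q$, and put
\[
T_*=\sup\{T:\mathcal D_T(p,q)\text{ is compact}\}.
\]
Then $(PS)_c$ holds for all $c<T_*^2/2$. If $T_*$ is finite, it fails for $c=T_*^2/2$. Moreover, the following are equivalent:
\begin{itemize}
\item[(1)] the spacetime is globally hyperbolic;
\item[(2)] $J$ satisfies the Palais--Smale condition for one pair of endpoints;
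\item[(3)] $J$ satisfies the Palais--Smale condition for every pair of endpoints.
\end{itemize}
\end{theorem}

\begin{proof}
For $T\leq0$ the diamond contains at most one point. For $T>0$, let $\mathcal C_T$ be the set of Lipschitz curves $x\colon[0,T]\to M$ from $p$ to $q$ with $F(x,\dot x)\leq1$ almost everywhere. Parametrizing causal curves by $t$, we see that $\mathcal D_T(p,q)$ is the union of the graphs of these curves. Let $\ell_\infty$ be given by \eqref{threshold} with $N=\{(p,q)\}$.

If $T<\ell_\infty$, the curves of $\mathcal C_T$ lie in a compact set and are equi-Lipschitz. By convexity, the length on each subinterval is lower semicontinuous, so $\mathcal C_T$ is closed under uniform convergence. Thus $\mathcal C_T$ is compact, and so is $\mathcal D_T(p,q)$.

If $T>\ell_\infty$, then every compact set is left by some curve from $p$ to $q$ of length less than $T$. Parametrized with constant speed on $[0,T]$, this curve belongs to $\mathcal C_T$. So $\mathcal D_T(p,q)$ is not compact.

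We conclude that $T_*=\ell_\infty$, and the assertions on $(PS)_c$ follow from Theorem~\ref{levels}. We also see that (1) holds exactly when $\ell_\infty=+\infty$ for all pairs $(p,q)$, which is equivalent to (3). Finally, by Theorem~\ref{main}, both (2) and (3) are equivalent to (a).
\end{proof}

\end{document}
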